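# LeBrun's Weyl curvature estimate from a single monopole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of LeBrun's sharp Seiberg–Witten estimate for the scalar and self-dual Weyl curvatures of a four-manifold. Earlier proofs change the metric conformally or change the equations. Ours applies the Weitzenböck formula to the two-form $\sigma(\Phi)/|\Phi|$ and then uses the Cauchy–Schwarz inequality once. It needs only one solution of the ordinary Seiberg–Witten equations for the given metric, and it also yields the equality case.

## 1. Introduction

Let $(M,g)$ be a closed oriented Riemannian four-manifold. Let $s$ be its scalar curvature and $W_+:\Lambda^+\to\Lambda^+$ its self-dual Weyl curvature. Write $w$ for the lowest eigenvalue of $W_+$ and $|W_+|^2$ for the sum of the squares of its eigenvalues. Put
$$
\kappa=\tfrac23 s+2w,\qquad \kappa^-=\max(-\kappa,0).
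$$
All integrals are taken with respect to the Riemannian volume.

Fix a spin$^c$ structure with positive spinor bundle $\mathbb V_+$ and determinant line bundle $L$. Let $c_1^+$ be the self-dual part of the harmonic representative of $c_1(L)$. We use the conventions of [L4]. The Seiberg–Witten equations for a smooth unitary connection $A$ on $L$ and a smooth section $\Phi$ of $\mathbb V_+$ are
$$
D_A\Phi=0,\qquad F_A^+=i\sigma(\Phi), \tag{SW}
$$
where $\sigma:\mathbb V_+\to\Lambda^+$ is the canonical quadratic map, normalized by $|\sigma(\Phi)|^2=|\Phi|^4/8$.

**Theorem 1.** *If* (SW) *has a solution for the metric $g$, then*
$$
32\pi^2(c_1^+)^2\ \le\ \int_M(\kappa^-)^2\ \le\ \int_M\Big(\tfrac23 s-2\sqrt{\tfrac23}\,|W_+|\Big)^2. \tag{1}
$$

The main theorem of [L4] (Theorem 2.3 of the March 2000 version, Theorem 2.4 in print) is the inequality between the outer terms of (1). Its hypothesis is that the spin$^c$ structure is a *monopole class* for the polarization determined by $g$. This means that (SW) is solvable for every metric whose self-dual harmonic forms span the same subspace of $H^2(M,\mathbb R)$ as those of $g$. In particular (SW) is solvable for $g$, so Theorem 1 contains LeBrun's theorem.

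### Previous proofs

The model is the scalar curvature estimate $\int s^2\ge 32\pi^2(c_1^+)^2$ of Witten and LeBrun [W, L1]. LeBrun [L3, L4] brought in $W_+$ by applying the Weitzenböck formula for two-forms to $\sigma(\Phi)$. Because $\sigma(\Phi)$ is quadratic in $\Phi$, the spinor Weitzenböck formula must be multiplied by $|\Phi|^2$ before the two formulas can be combined. The result is
$$
\int|\Phi|^6\le\int\kappa^-|\Phi|^4,
$$
which involves the $L^3$ norm of $\kappa^-$ rather than its $L^2$ norm. I know of three ways to reach the $L^2$ estimate from this weighted computation.

1. **The original proof** [L4] follows an idea of Gursky. It solves a Yamabe-type problem with Lipschitz coefficients to make $\kappa$ constant, applies the $L^3$ estimate to the new metric, and compares that metric with $g$.

2. **LeBrun's simplified proof** [L5, L6] solves (SW) for the metrics $f^{-2}g$. Conformal covariance of the Dirac operator and Hölder's inequality give a weighted $L^3$ estimate for each smooth $f>0$. One then takes a limit along a suitable sequence of functions $f$. This is the simplest earlier proof I know. The rescaled equations are also used in the September 2026 survey [L7, Proposition 6.7], which assumes a solution for every metric conformal to $g$.

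3. **Furuta and Matsuo** [FM] replace (SW) by equations with a curvature-dependent cutoff. They prove compactness for the new equations and show that these define the usual invariant. Their proof assumes that the Seiberg–Witten invariant is nonzero.

### What is new

We keep LeBrun's idea of combining the two Weitzenböck formulas, but use the form $\sigma(\Phi)/|\Phi|$, which is homogeneous of degree **one** in $\Phi$. No weight is then needed, and we obtain directly
$$
\int|\Phi|^4\le\int\kappa^-|\Phi|^2 .
$$
The passage from $L^3$ to $L^2$ disappears, and with it the conformal changes, auxiliary equations and sequences of solutions. The hypothesis is also weaker: one solution for one metric suffices, just as for the scalar curvature estimate. To my knowledge, both this argument and the $L^2$ estimate under this hypothesis are new.

Section 2 contains the whole proof. Section 3 reads off the equality case. Section 4 recalls how LeBrun's formula for the infimum of the $L^2$ norm of Ricci curvature follows.

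## 2. Proof of Theorem 1

### Standard facts

We use four textbook facts, all of which also enter the earlier proofs. They are collected in [L6, §§2–3].

**(a) The Hopf map.** The map $q=2\sqrt2\,\sigma$ commutes with parallel transport. Each unitary frame of $\mathbb V_+$ determines an orthonormal frame of $\Lambda^+$ in which
$$
q(z_1,z_2)=\big(|z_1|^2-|z_2|^2,\ 2z_1\bar z_2\big)\in\mathbb R\oplus\mathbb C .
$$

**(b) The Lichnerowicz formula.** Every solution of (SW) satisfies [W]
$$
\int\Big(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\Big)=0. \tag{2}
$$

**(c) The Weitzenböck formula on $\Lambda^+$.** Every smooth self-dual two-form $\psi$ satisfies [Bo]
$$
\int|\nabla\psi|^2=\int\Big(|d\psi|^2+|d^*\psi|^2+2\langle W_+\psi,\psi\rangle-\tfrac s3|\psi|^2\Big). \tag{3}
$$
Both sides are continuous in the Sobolev norm $W^{1,2}$, so (3) also holds for Lipschitz $\psi$.

**(d) Hodge theory.** The harmonic part of $iF_A^+$ is $2\pi c_1^+$. Hence every solution of (SW) satisfies
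$$
\int|\Phi|^4=8\int|F_A^+|^2\ \ge\ 32\pi^2(c_1^+)^2. \tag{4}
$$

### The test form

For a smooth section $\Phi$ of $\mathbb V_+$, define a self-dual two-form by
$$
\psi=\frac{q(\Phi)}{|\Phi|}\ \text{ where }\Phi\ne0,\qquad \psi=0\ \text{ where }\Phi=0 .
$$
Then $|\psi|=|\Phi|$. The following lemma is the degree-one counterpart of the inequality $|\nabla q(\Phi)|\le2|\Phi|\,|\nabla_A\Phi|$ used in the earlier proofs.

**Lemma 2.** *The form $\psi$ is Lipschitz, and almost everywhere*
$$
|\nabla\psi|^2+3\big|d|\Phi|\big|^2\le4|\nabla_A\Phi|^2 .
$$

*Proof.* The map $z\mapsto q(z)/|z|$ is smooth away from $0$ and homogeneous of degree one. Its derivative is therefore bounded, so its extension by $0$ is Lipschitz. Hence $\psi$ is Lipschitz.

Suppose that $\Phi(x)\ne0$, and let $v\in T_xM$. Along a curve with initial velocity $v$, choose a parallel unitary frame in which $\Phi(x)=(\rho,0)$ with $\rho>0$. Write $(\nabla_A)_v\Phi=(a,b)$. By (a), the following hold along the curve, up to errors $O(t^2)$:
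$$
\Phi=(\rho+ta,\ tb),\qquad |\Phi|=\rho+t\operatorname{Re}a,\qquad \psi=(\rho+t\operatorname{Re}a,\ 2t\bar b).
$$
Therefore
$$
|\nabla_v\psi|^2+3\big(d|\Phi|(v)\big)^2=4(\operatorname{Re}a)^2+4|b|^2\le4|(\nabla_A)_v\Phi|^2 .
$$
Summing over an orthonormal basis of $T_xM$ proves the inequality at $x$.

The Lipschitz function $|\Phi|$ is differentiable almost everywhere. At a zero of $\Phi$ where it is differentiable, it has a minimum, so $d|\Phi|=0$. Since $|\psi|=|\Phi|$, we also have $\nabla\psi=0$ there. ∎

### The estimate

Let $(A,\Phi)$ solve (SW). Applying (2), then Lemma 2, then (3), we get
$$
\begin{aligned}
0&=\int\Big(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\Big)\\
&\ge\int\Big(|\nabla\psi|^2+s|\psi|^2+|\Phi|^4\Big)\\
&\ge\int\Big(\big(2w-\tfrac s3+s\big)|\psi|^2+|\Phi|^4\Big)
=\int\Big(\kappa|\Phi|^2+|\Phi|^4\Big).
\end{aligned} \tag{5}
$$
By the Cauchy–Schwarz inequality,
$$
\int|\Phi|^4\le\int\kappa^-|\Phi|^2\le\Big(\int(\kappa^-)^2\Big)^{1/2}\Big(\int|\Phi|^4\Big)^{1/2}.
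$$
Thus $\int|\Phi|^4\le\int(\kappa^-)^2$, and (4) gives the first inequality in (1).

Since $W_+$ is trace-free, its other two eigenvalues sum to $-w$. Hence
$$
|W_+|^2\ge\tfrac32w^2, \tag{6}
$$
with equality exactly when those two eigenvalues coincide. It follows that $\frac23s-2\sqrt{2/3}\,|W_+|\le\kappa$. So $\kappa^-\le\big|\frac23s-2\sqrt{2/3}\,|W_+|\big|$ at every point, which gives the second inequality in (1). ∎

**Remark.** The $L^3$ estimate [L4, Proposition 2.1], from which the original proof starts, is now a corollary. Indeed, if $V$ is the volume of $M$, Hölder's inequality gives $\int(\kappa^-)^2\le V^{1/3}\big(\int(\kappa^-)^3\big)^{2/3}$.

## 3. The equality case

The same computation recovers LeBrun's description of the extremal metrics [L4, L6]. An *almost-Kähler form* for $g$ is a closed self-dual two-form $\omega$ with $|\omega|\equiv\sqrt2$. Its $*$-scalar curvature is $s^*=\frac s3+2\langle W_+\omega,\omega\rangle$. If $W_+\omega=w\omega$, then $\frac12(s+s^*)=\kappa$.

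**Proposition 3.** *In Theorem 1, suppose that $M$ is connected and $c_1^+\neq0$. The first inequality in* (1) *is an equality if and only if $g$ has an almost-Kähler form $\omega$ such that:*

1. *$W_+\omega=w\omega$ everywhere;*
2. *$s+s^*$ is a negative constant;*
3. *$c_1(M,\omega)=c_1(L)$, and $c_1^+$ is a multiple of $\omega$.*

*Both inequalities are equalities if and only if, in addition, the two largest eigenvalues of $W_+$ coincide everywhere.*

*Proof.* The terms discarded in (5) include
$$
R=3\big|d|\Phi|\big|^2+|d\psi|^2+|d^*\psi|^2+2\langle(W_+-w)\psi,\psi\rangle,
$$
each of whose summands is nonnegative. Keeping them gives $\int R\le\int(\kappa^-|\Phi|^2-|\Phi|^4)$. Completing the square and using (4), we obtain
$$
\int\big(\kappa^--|\Phi|^2\big)^2+2\int R\ \le\ \int(\kappa^-)^2-\int|\Phi|^4\ \le\ \int(\kappa^-)^2-32\pi^2(c_1^+)^2 .
$$

Suppose that the right side vanishes. Then $R=0$ almost everywhere, so $|\Phi|$ is constant. This constant is positive by (4), so $\psi$ is smooth. The vanishing of the other terms gives
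$$
\kappa=-|\Phi|^2,\qquad d\psi=0,\qquad W_+\psi=w\psi .
$$
Thus $\omega=\sqrt2\,\psi/|\Phi|$ is an almost-Kähler form satisfying conditions 1 and 2.

A nowhere-zero positive spinor identifies the spin$^c$ structure with the canonical one of the almost-complex structure it defines. Hence $c_1(L)=c_1(M,\omega)$. Finally, $iF_A^+=-\sigma(\Phi)=\kappa\omega/4$ is harmonic, so it equals $2\pi c_1^+$. This proves condition 3.

Conversely, assume conditions 1–3. Every closed almost-Kähler four-manifold satisfies Blair's formula [Bl]
$$
\int\tfrac12(s+s^*)=4\pi\,c_1(M,\omega)\cdot[\omega].
$$
Here it reads $\kappa V=4\pi c_1(L)\cdot[\omega]$. Since $[\omega]^2=2V$,
$$
32\pi^2(c_1^+)^2=32\pi^2\,\frac{(c_1(L)\cdot[\omega])^2}{2V}=\kappa^2V=\int(\kappa^-)^2 .
$$

When $\kappa<0$ everywhere, the second inequality in (1) is an equality exactly when (6) is an equality everywhere. This proves the last assertion. ∎

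In particular, a Kähler metric of constant negative scalar curvature, with its canonical spin$^c$ structure, gives equality throughout (1).

## 4. The infimum of the Ricci functional

The applications in [L4] to Einstein metrics, Ricci curvature and minimal volumes can now start from Theorem 1, the remark after it, and Proposition 3. For completeness we derive the principal one. The deduction in this section is LeBrun's, and no novelty is claimed for it.

**Corollary 4 (LeBrun).** *Let $X$ be a minimal complex surface of general type, and let $M=X\,\#\,k\overline{\mathbb{CP}}{}^2\,\#\,\ell(S^1\times S^3)$. Writing $r_g$ for the Ricci tensor of $g$, we have*
$$
\inf_g\int_M|r_g|^2=8\pi^2\big(c_1^2(X)+k+4\ell\big).
$$

We quote the same existence results as [L4].

**(A)** Let $\alpha\in H^2(M,\mathbb Z)$ be the pullback of $c_1(X)$, and let $g$ be any metric on $M$. Choose generators $E_j$ of the second cohomology of the $\overline{\mathbb{CP}}{}^2$ summands, with signs such that $\alpha^+\cdot E_j\ge0$. Then (SW) has a solution for $g$ and a spin$^c$ structure with $c_1(L)=\alpha+\sum E_j$. This follows from the nonvanishing of the Seiberg–Witten invariant of $X$ [W], the blow-up formula [FS], and the formula for adding $S^1\times S^3$ summands [OS]. See [L2] for the choice of chamber when $b_+=1$.

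**(B)** The canonical model $\check X$ of $X$ has finitely many singular points, each modeled on $\mathbb C^2/\Gamma$ with $\Gamma\subset SU(2)$ finite, and $X$ is its minimal resolution. It carries an orbifold Kähler–Einstein metric $\check g$, by the orbifold version of the Aubin–Yau theorem [Ko]. This metric satisfies $|W_+|^2=s^2/24$ and $\int s^2=32\pi^2c_1^2(X)$.

**(C)** The minimal resolution of each such $\mathbb C^2/\Gamma$ carries a metric $h$ with $s=0$ and $W_+=0$ [Kr]. So do the once-punctured manifolds $\overline{\mathbb{CP}}{}^2$ and $S^1\times S^3$: multiply the standard metric by the square of the Green's function of its conformal Laplacian [LP, §6]. In each case there are coordinates at infinity, in $\mathbb R^4/\Gamma$ or $\mathbb R^4$, in which
$$
\partial^j(h-\delta)=O(|x|^{-2-j}),\qquad j=0,1,2,
$$
where $\delta$ is the Euclidean metric.

*Proof of Corollary 4.* Put $Q(g)=\int\big(\frac13s^2+4|W_+|^2\big)$. The Gauss–Bonnet and signature formulas give
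$$
\int|r_g|^2=Q(g)-8\pi^2(2\chi+3\tau)(M)=Q(g)-8\pi^2\big(c_1^2(X)-k-4\ell\big).
$$
So we must show that $\inf Q=16\pi^2c_1^2(X)$.

*Lower bound.* By (6),
$$
\tfrac13s^2+4|W_+|^2\ \ge\ \tfrac13s^2+6w^2=\tfrac12\kappa^2+\big(\tfrac s3-2w\big)^2\ \ge\ \tfrac12(\kappa^-)^2 .
$$
The class in (A) satisfies $(c_1^+)^2\ge(\alpha^+)^2\ge\alpha^2=c_1^2(X)$. Theorem 1 therefore gives $Q(g)\ge16\pi^2c_1^2(X)$.

*Upper bound.* By (B), $Q(\check g)=16\pi^2c_1^2(X)$. Take normal coordinates at the singular points of $\check X$ and at $k+\ell$ smooth points. At each of these points, replace the ball $|x|<\varepsilon$ by the corresponding compact region of the appropriate space in (C). Give that space the metric $\varepsilon^4h$, and multiply its coordinates at infinity by $\varepsilon^2$. The resulting manifold is $M$.

On each annulus $\varepsilon\le|x|\le2\varepsilon$, both $\check g$ and $\varepsilon^4h$ differ from $\delta$ by tensors whose $j$-th derivatives are $O(\varepsilon^{2-j})$, for $j=0,1,2$. Interpolate between them using a fixed cutoff function of $|x|/\varepsilon$. The resulting metric $g_\varepsilon$ obeys the same bounds, so its curvature on the annuli is bounded independently of $\varepsilon$.

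The annuli have volume $O(\varepsilon^4)$. The inserted regions have $s=0$ and $W_+=0$, so they contribute nothing to $Q$. Hence
$$
Q(g_\varepsilon)\le16\pi^2c_1^2(X)+O(\varepsilon^4),
$$
and letting $\varepsilon\to0$ completes the proof. ∎
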